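\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\MF}{\mathsf{MF}}
\DeclareMathOperator{\Rep}{\mathsf{Rep}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\gr}{\mathsf{gr}}
\DeclareMathOperator{\codim}{\mathsf{codim}}
\newcommand{\RT}{\mathsf T}
\newcommand{\RP}{\mathsf P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dE}{\mathfrak E}
\newcommand{\dF}{\mathfrak F}
\newcommand{\dB}{\mathfrak B}

\title[Normal forms of Cohen--Macaulay modules]{Normal forms of Cohen--Macaulay modules over reduced and non--reduced curve singularities of type $\RT_{pq}$}
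\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the indecomposable Cohen--Macaulay modules over the plane curve singularities $\RT_{pq}$, where $p$ and $q$ may be infinite, in equal and in mixed characteristic. For the non--reduced singularities $x^2y^2-y^q$ and $x^2y^2$ we give a closed formula for every indecomposable matrix factorization. This solves a problem left open by Burban and Gnedin. For finite $p,q$ with $\frac1p+\frac1q<\frac12$, the number of one--parameter families of size $2r$ is asymptotic to $\varepsilon^r/2r$, where $\varepsilon+\varepsilon^{-1}=(p-2)(q-2)-2$.
\end{abstract}

\maketitle

\section*{Introduction}

Tameness of a curve singularity suggests that its indecomposable Cohen--Macaulay modules can be listed, but a proof of tameness need not produce the list. We produce it for the singularities $\RT_{pq}$ with $\frac1p+\frac1q\le\frac12$ and $3\le p,q\le\infty$. In characteristic zero their equations are
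$$
(y^2-x^{p-2})(x^2-\lambda y^{q-2}),\qquad x^\infty=y^\infty=0.
$$
For finite $p$ and $q$, earlier work is as follows.
\begin{itemize}
\item Drozd and Greuel \cite{DG,DG2} showed that a reduced curve singularity of infinite type over an algebraically closed field is tame exactly when it dominates some $\RT_{pq}$. Their proof of tameness is a deformation argument and does not describe the modules.
\item Dieterich \cite{Di1,Di2} treated the types $\RT_{36}$ and $\RT_{44}$. In characteristic zero, Drozd, Greuel and Kashuba \cite{DGK} parametrized the modules in the other cases by applying Kahn's correspondence \cite{Kahn} to a double cover of the plane.
\item Drozd and Tovpyha \cite{DT1,DT2} computed matrix factorizations for a part of the modules over $\RT_{44}$ and $\RT_{36}$.
\end{itemize}
Two articles deal with the non--reduced case $p=\infty$.
\begin{itemize}
\item Burban and Drozd \cite{BD} deduced tameness of $\RT_{\infty q}$ in characteristic zero from their study of surface singularities by \emph{decorated} bunches of chains. For the surface $xyz=0$, see also the canonical forms of Cho and Rho \cite{CR}.
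\item Burban and Gnedin \cite{BG} proved that $\RP_{\infty q}=k\llbracket x,y,z\rrbracket/(xy,y^q-z^2)$ is tame, by a reduction to an ordinary bunch of semi--chains, and listed the modules for $q=\infty$. The non--free indecomposable $\RP_{\infty q}$--modules form a part of the indecomposable $\RT_{\infty,q+2}$--modules. In this way they found some matrix factorizations of $x^2y^2$. They record the explicit description of all matrix factorizations of $\RT_{\infty q}$ and $\RT_{\infty\infty}$ as unknown.
\end{itemize}

We work over a complete regular local ring $(S,\mathfrak n)$ of dimension two, which need not contain a field. Its residue field $k$ is any field with more than two elements. There are three results.

\medskip\noindent
1.~The reduction to an ordinary bunch of semi--chains extends from $\RP_{\infty q}$ to the whole category of matrix factorizations of $\RT_{\infty q}$, for all $3\le q\le\infty$ (Theorem \ref{T:main1}). This contains the tameness theorem of \cite{BG}. Every indecomposable factorization is a product
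$$
\varphi=xy\,C_+^{-1}\,\Phi\,\Xi\,C_-
$$
of four matrices which are read off from a string or a band (Theorem \ref{T:main2}).

\medskip\noindent
2.~We classify the indecomposable modules over every $\RT_{pq}$ (Theorem \ref{T:main3}). If $\frac1p+\frac1q<\frac12$, they correspond to the strings and bands obeying a simple rule, and we give their minimal generators. The strings and bands depend only on $p$ and $q$.

\medskip\noindent
3.~For finite $p$ and $q$ we count the one--parameter families (Corollary \ref{C:count}).

\medskip
Lemma \ref{L:square} is a variant of the method of triples of \cite{BD}, and Lemma \ref{L:double} refines the analysis of double points in \cite{DG,BG}. The idea of recovering a module from its trace on an exceptional curve is Kahn's. Our normalization of this trace adapts the elementary transformations of Langton \cite{La}, in the form used by Chen and Sun \cite{CS} for reflexive sheaves.

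\section{Survey on matrix factorizations and bunches of semi--chains}

\subsection{Definitions and basic properties}
Let $R$ be a complete regular local ring of dimension at most two, or a positively graded polynomial ring $k[X,Y]$. In the second case all modules and maps are graded. An object of $\MF(f)$ is a pair $F=(F_1\subseteq F_0)$ of free modules of finite rank with $fF_0\subseteq F_1$. The rank is the \emph{size} of $F$. Morphisms are the maps $F_0\to F'_0$ sending $F_1$ into $F'_1$. An endomorphism is invertible if its determinant is a unit.

If $\varphi$ is a matrix of the inclusion, then $(\varphi,f\varphi^{-1})$ is a matrix factorization in the usual sense. For a divisor $\pi$ of $f$ we write $[\pi]=(\pi R\subseteq R)$. We call $F$ \emph{trivial} if $F_0=F_1$. By \cite{Ei}, the Cohen--Macaulay $R/(f)$--modules are the cokernels $F_0/F_1$, and each $F$ is the direct sum of the minimal presentation of its cokernel and a trivial factorization.

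An additive functor is a \emph{representation equivalence} if it is full, essentially surjective and reflects isomorphisms. It is then bijective on isomorphism classes, and an object has a local endomorphism ring if and only if its image does.

\begin{lemma}\label{L:square}
Let $f=u^2f'$, where $u$ is a prime element not dividing $f'$. Then $\MF(f)$ is equivalent to the category of triples $(V,U_0,U_1)$, where $V\in\MF(f')$ and $U_0,U_1$ are subspaces which together span the fibre of $V_0$ at the prime $(u)$. The equivalence is given by
\begin{equation}\label{E:square}
F_0=\{z\in V_0\mid \bar z\in U_0\},\qquad F_1=u\cdot\{z\in V_1\mid \bar z\in U_1\}.
\end{equation}
In the graded case, the fibre is taken at the point $u=0$ of $\mathsf{Proj}(R)$.
\end{lemma}

\begin{proof}
Reflexive $R$--modules are free. They are determined by their localizations at the primes of height one, and the localization at $(u)$ can be changed arbitrarily. Away from $(u)$ we put $V=F$. At $(u)$ we put $V_0=V_1=L:=F_0+u^{-1}F_1$. The conditions $u^2F_0\subseteq F_1\subseteq F_0$ say precisely that $F_0$ and $u^{-1}F_1$ both contain $uL$. So they are given by two subspaces spanning $L/uL$. The two constructions are functorial and mutually inverse.
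\end{proof}

\subsection{Strings and bands}
A \emph{bunch} $\dB$ consists of a finite set $\Sigma$ and, for each $P\in\Sigma$, totally ordered sets $\dE_P$ of \emph{row labels} and $\dF_P$ of \emph{column labels}. In addition, an involution $i\mapsto i^*$ is given on a subset of all labels; it does not mix rows and columns. A label $i$ is \emph{ordinary} if $i^*\ne i$, \emph{special} if $i^*=i$, and \emph{terminal} if $i^*$ is undefined.

A \emph{row structure} on finite dimensional vector spaces $(E_P)_{P\in\Sigma}$ consists of
\begin{itemize}
\item descending filtrations of the $E_P$, indexed by $\dE_P$, whose factors $\gr_i$ have total dimension $\dim E_P$;
\item mutually inverse isomorphisms $\gr_i\cong\gr_{i^*}$ for ordinary $i$;
\item decompositions $\gr_i=\gr_i^+\oplus\gr_i^-$ for special $i$.
\end{itemize}
Morphisms respect these data. Thus a basis vector may be sent to any vector with a larger label. Every row structure is a direct sum of \emph{elementary} ones. These have dimension two for an ordinary pair, and dimension one for a terminal label or a special label with a sign. Column structures are defined in the same way.

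Let $\Rep(\dB)$ be the category of spaces carrying both structures. Its objects are the representations of a bunch of semi--chains \cite{Bo} with invertible matrices, or equivalently the representations of a clan \cite{CB}.

\begin{definition}
A \emph{diagram} $\Delta$ is a finite connected graph of the following kind. Each vertex has a type $P\in\Sigma$ and two half--edges, one with a label in $\dE_P$ and one with a label in $\dF_P$. An edge joins two half--edges with labels $i$ and $i^*$. A half--edge which is not part of an edge is a \emph{free end}; its label must be special or terminal. Thus $\Delta$ is a path (a \emph{string}) or a cycle (a \emph{band}).

Starting along a half--edge, walk through $\Delta$, turning back at free ends, and record the label by which each vertex is left. This periodic sequence is the \emph{word} of the half--edge. We call $\Delta$ \emph{primitive} if different half--edges have different words.
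\end{definition}

For a band put $\Lambda_\Delta=k[J,J^{-1}]$. For a string let $\Lambda_\Delta$ be freely generated by one idempotent for each special free end. So it is $k$, or $k\times k$, or $k\langle\pi_1,\pi_2\rangle/(\pi_1^2-\pi_1,\pi_2^2-\pi_2)$. The modules over these algebras are classical. If $k$ is algebraically closed, the last algebra has one one--parameter family of indecomposables in each even dimension, and finitely many further indecomposables in each dimension.

Fix $\rho\in k\setminus\{0,1\}$ and let $\Delta$ be primitive. Direct a special edge from $v$ to $v'$ if the word of the other half--edge of $v$ is lexicographically smaller than that of $v'$. Direct the ordinary edges arbitrarily. A finite dimensional $\Lambda_\Delta$--module $Z$ defines an object $E(\Delta,Z)$ as follows.
\begin{itemize}
\item $E_P$ is the sum of copies $Z_v$ of $Z$ over the vertices of type $P$. It is filtered by the labels.
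\item For an edge $v\to v'$ let $\tau\colon Z_v\to Z_{v'}$ be the identity, except on one chosen edge of a band, where $\tau=J$.
\item An ordinary edge contributes the isomorphism $\tau$. A special edge contributes the graph of $\tau$ to $\gr^+$ and the graph of $\rho\tau$ to $\gr^-$.
\item A special free end contributes the image of its idempotent to $\gr^+$ and the kernel to $\gr^-$.
\end{itemize}
A \emph{datum} $(\Delta,Z)$ consists of a primitive diagram and an indecomposable finite dimensional $\Lambda_\Delta$--module, both up to isomorphism.

\begin{theorem}[Crawley-Boevey \cite{CB}, see also Bondarenko \cite{Bo}]\label{T:clan}
The assignment $(\Delta,Z)\mapsto E(\Delta,Z)$ is a bijection from the data onto the isomorphism classes of indecomposable objects of $\Rep(\dB)$.
\end{theorem}

\subsection{Double points}
Let $O$ be a complete regular local ring of dimension two with residue field $k$, and let $t$ be a regular parameter. An element $g$ is a \emph{double point of type $n$ relative to $t$}, where $1\le n\le\infty$, if up to a unit $g=u^2+bu+c$, where $(u,t)$ is the maximal ideal and
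$$
\begin{array}{ll}
b\in t^{s+1}O,\quad c\in t^nO^*&\text{for }n=2s+1,\\
b\in t^sO^*,\quad c=0&\text{for }n=2s,\\
b=c=0&\text{for }n=\infty.
\end{array}
$$
If $\mathsf{char}(k)\neq2$, then $u^2-t^n$ has type $n$. If $k$ is algebraically closed, successive substitutions $u\mapsto u+\lambda t^s$ and Hensel's lemma bring every $g$ with $O/(g,t)$ of length two to this form.

We use the ordered sets
$$
\dE_n=\ZZ/n=\{0<1<\dots<n-1\},\qquad
\dE_\infty=\{0<1<\dots<\infty<\dots<-2<-1\},
$$
with $j^*=-j$ and with $\infty$ terminal.

Put $D=O/(t)$. For $G\in\MF(g)$, the reduction $\bar G=G/tG$ is a factorization of $u^2$ over $D$. By Lemma \ref{L:square} it is given by the free module $L(G)=\bar G_0+u^{-1}\bar G_1$ and two subspaces $U_0,U_1$ of $|G|:=L(G)/uL(G)$.

\begin{lemma}\label{L:double}
The indecomposable objects of $\MF(g)$ are the following.
$$
\begin{array}{|c|c|c|c|}
\hline
\text{any }n&0<j<n/2&n\text{ even}&n=\infty\\ \hline
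[g],\ [1]&\begin{pmatrix}u&c/t^j\\-t^j&u+b\end{pmatrix}&[u+b],\ [u]&[u]\\ \hline
0^+,\ 0^-&(j,-j)&(n/2)^+,\ (n/2)^-&\infty\\ \hline
\end{array}
$$
Give $|G|$ the elementary structure shown in the last row, and extend this to direct sums. Then a $D$--linear map $L(G)\to L(G')$ is induced by a morphism $G\to G'$ if and only if its reduction $|G|\to|G'|$ respects the structures. Moreover, $U_0$ and $U_1$ are the preimages of $\gr_0^+$ and $\gr_0^-$.
\end{lemma}

\begin{proof}
1.~Put $B_0=O/(g)$, $\alpha_j=u/t^j$ and $B_j=B_0+B_0\alpha_j$ for finite $j\le n/2$. These rings form a chain with steps of length one. For $j<n/2$ we have $B_j/tB_j=k[\alpha_j]/(\alpha_j^2)$, so $B_j$ is local and Gorenstein. By \cite[Proposition 7.2]{Bass}, a non--free indecomposable Cohen--Macaulay $B_j$--module is a $B_{j+1}$--module.

For odd $n$ the chain ends with a discrete valuation ring. For even $n$ it ends with the product of the two \emph{branches} $O/(u+b)$ and $O/(u)$. For $n=\infty$, a module $N$ over all $B_j$ satisfies $uN\subseteq\bigcap t^jN=0$, so it is free over the branch $O/(u)$. The matrix in the table presents $B_j$ on the generators $1,\alpha_j$. This gives the list.

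\smallskip\noindent
2.~We may assume that $G$ and $G'$ are indecomposable. The pair $(U_0,U_1)$ is $(k,0)$ for $[g]$, it is $(0,k)$ for $[1]$, and it is $(|G|,|G|)$ otherwise. Suppose that $G$ or $G'$ is $[g]$ or $[1]$. Then $\Hom(G,G')$ is one of $G'_0$, $G'_1$, $G_0^*$, $G_1^*$, and the same holds modulo $t$. So all maps respecting $U_0$ and $U_1$ lift, as claimed.

\smallskip\noindent
3.~In the remaining cases $L(G)=\bar G_0$, $\bar G_1=u\bar G_0$ and $|G|=N/tN$, where $N=G_0/G_1$. The maps $G_0\to G'_1$ induce all of $u\Hom(L(G),L(G'))$. It remains to compute $\Hom(N,N')$ modulo $t$. Its length depends only on the rational envelopes. It is two for $B_i$ and $B_j$, zero for two different branches, and one otherwise.

From $B_i$ to $B_j$ we have multiplication by $t^{\max(i-j,0)}$ and by $\alpha_j$. Modulo $t$, the first map has the single component $i\to j$ if $i<j$, has the single component $-i\to-j$ if $i>j$, and is the identity if $i=j$. The second has the single component $i\to-j$, since $\alpha_i\alpha_j\in tB_j$. The projection of $B_i$ onto a branch sends $1$ to $1$ and $\alpha_i$ to $0$ modulo $t$. A branch maps into $B_i$ by $1\mapsto\alpha_i$ or by $1\mapsto\alpha_i+b/t^i\equiv\alpha_i$.

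By the count of lengths, these maps and the identities of the branches span. Their span consists exactly of the morphisms of elementary structures.
\end{proof}

\section{Matrix factorizations of $\RT_{\infty q}$}\label{S:nonreduced}

Let $\mathfrak n=(x,y)$, and let $g=x^2+bx+c$ be a double point of type $n=q-2$ relative to $y$, written in the above form. We put $f=y^2g$ and $\RT_{\infty q}=S/(f)$.

\subsection{Reduction to a bunch of semi--chains}
Let $\dB$ be the bunch with $|\Sigma|=1$, row labels $\dE_n$ and column labels
$$
\dF=\{\dots<-1<0<1<\dots<\infty\},\qquad i^*=-i,\quad\infty\text{ terminal}.
$$

\begin{theorem}\label{T:main1}
There is a representation equivalence $\MF(f)\to\Rep(\dB)$ which takes a factorization of size $r$ to a space of dimension $r$.
\end{theorem}

\begin{proof}
1.~Put $D=S/(y)$. Let $\mathcal L$ be the category of triples $(L,W_0,W_1)$, where $L$ is a free $D$--module of finite rank and $W_0,W_1$ are direct summands whose sum has finite colength. Apply Lemma \ref{L:square} to the prime $y$. It identifies $\MF(f)$ with the category of objects $G\in\MF(g)$ endowed with a triple $(L(G),W_0,W_1)\in\mathcal L$.

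\smallskip\noindent
2.~Every object of $\mathcal L$ is a direct sum of copies of
\begin{gather*}
L^\infty=(D,D,D),\qquad L^+=(D,D,0),\qquad L^-=(D,0,D),\\
L^i=\bigl(De\oplus De',\ De,\ D(e+x^ie')\bigr),\qquad i\ge1.
\end{gather*}
Indeed, $W_0\cap W_1$ splits off as a sum of copies of $L^\infty$, so assume that it is zero. Apply the elementary divisor theorem to $W_1\to L/W_0$. We get a basis $e'_\nu$ of a complement of $W_0$ and a basis $e_\nu+x^{i_\nu}e'_\nu$ of $W_1$, with $e_\nu\in W_0$. If $i_\nu=0$, we can make $e_\nu=0$. The other $e_\nu$ are independent modulo $x$, so they extend to a basis of $W_0$.

\smallskip\noindent
3.~Give $L/xL$ the column structure with label $\infty$ for $L^\infty$, label $0^\pm$ for $L^\pm$, and labels $i,-i$ for $e,e'\in L^i$. We claim that the reductions of the morphisms of $\mathcal L$ are exactly the morphisms of column structures.

The morphisms $L^i\to L^j$ are the maps
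$$
e\mapsto\lambda e,\qquad e'\mapsto x^{-i}(\mu-\lambda)e+x^{j-i}\mu e'\qquad(\lambda,\mu\in D)
$$
with coefficients in $D$. Modulo $x$ the component $-i\to j$ is arbitrary. Independently of it, we get an arbitrary component $i\to j$ if $i<j$, an arbitrary component $-i\to-j$ if $i>j$, and a scalar if $i=j$.

Morphisms $L^\pm\to L^i$ reduce to the multiples of $1\mapsto e$. Morphisms $L^i\to L^\pm$ reduce to the linear forms vanishing on $e$. There are no non--zero morphisms between $L^+$ and $L^-$, or from $L^\infty$ to another indecomposable. Every linear map to $L^\infty$ is a morphism. This proves the claim.

\smallskip\noindent
4.~Send $F$ to $|G|=L(G)/xL(G)$, with the row structure of Lemma \ref{L:double} and the column structure of Step 3. A map respecting both structures lifts to $\mathcal L$ by Step 3. This lift comes from a morphism $G\to G'$ by Lemma \ref{L:double}. Hence the functor is full.

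Given $E\in\Rep(\dB)$, realize its row structure by some $G$ and its column structure by some $(L,W_0,W_1)$. Lifting $|G|\cong E\cong L/xL$ to an isomorphism $L(G)\cong L$ gives a preimage of $E$.

Finally, the functor preserves determinants of endomorphisms modulo $\mathfrak n$. Being full, it therefore reflects isomorphisms.
\end{proof}

\begin{remark}
The minimal overring of $\RP_{\infty q}$ is an overring of $\RT_{\infty,q+2}$, see \cite[Section 2]{BG}. So the Cohen--Macaulay $\RP_{\infty q}$--modules without free summands form a full subcategory of $\CM(\RT_{\infty,q+2})$, and Theorem \ref{T:main1} contains \cite[Theorem 2.1]{BG}.
\end{remark}

\subsection{The normal forms}\label{SS:forms}
Let $(\Delta,Z)$ be a datum of $\dB$. The only primitive diagram with all labels $0$ has a single vertex; we call it $\Delta_0$. So in a band we may place $J$ on an edge whose labels are not $0$.

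Lift $Z$ to a free $S$--module, and lift $\rho$, $J$ and the idempotents. For $\Delta_0$ the lifts are chosen as follows. For each sign, take a basis of $Z$ adapted to the two subspaces of that sign, and lift the subspaces by lifting this basis.

Let $H=\bigoplus_vZ_v$ be the resulting free $S$--module. Each edge or free end has a \emph{block} in $H$, the sum of the adjacent $Z_v$. A special block is the direct sum of its plus part and its minus part. We define four matrices.

\smallskip\noindent
1.~$\Phi$ is block diagonal with respect to the row labels. On a block with labels $(j,-j)$, where $0<j<n/2$, it is
$$
\frac1x\begin{pmatrix}x&c/y^j\\-y^j&x+b\end{pmatrix}.
$$
On a special block it is $g/x^2$ on the plus part and $1$ on the minus part. On a block with label $\infty$ it is $1$.

\smallskip\noindent
2.~$\Xi$ is block diagonal with respect to the column labels. It is $\left(\begin{smallmatrix}1&0\\x^i&1\end{smallmatrix}\right)$ on a block with labels $(i,-i)$, where $i>0$, and it is $1$ on all other blocks. If $J$ lies on an ordinary edge $v\to v'$, the corresponding block of $\Phi$ or $\Xi$ is conjugated by $1\oplus J$ on $Z_v\oplus Z_{v'}$.

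\smallskip\noindent
3.~Let $H_x^\pm\subseteq H$ consist of the vectors whose component in each block with row label $0$ lies in the $\pm$ part modulo $x$. Let $H_y^\pm$ consist of the vectors whose component in each block with column label $0$ lies in the $\pm$ part modulo $y$, and whose components at vertices with negative column label vanish modulo $y$. The columns of $C_\pm$ are the following basis of $H_x^\pm\cap H_y^\pm$.

For $\Delta_0$ take the adapted basis. Multiply a vector by $x$ if it is not in the row subspace, and by $y$ if it is not in the column subspace.

For any other diagram, the congruences split over the maximal paths $v_1,\dots,v_m$ $(m\ge1)$ formed by edges with label $0$. Such a path has at most one free end with label $0$. In a basis of $Z$ adapted to that end, they split further into scalar systems. After multiplying the basis vectors $v_i$ by powers of $\rho$, each system reads
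$$
z_i\equiv z_{i+1}\pmod{t_i}\quad(0\le i\le m),\qquad z_0=z_{m+1}=0.
$$
Here the $t_i$ alternate between $x$ and $y$, except that $t_0$ or $t_m$ is $1$ if there is no condition at that end. Up to reversing the path, the basis is
\begin{equation}\label{E:bases}
\begin{array}{ll}
t_{i-1}(v_i+\dots+v_m)\quad(1\le i\le m)&\text{if }t_m=1,\\[2pt]
t_{i-1}(v_i+v_{i+1})\quad(1\le i<m)\ \text{ and }\ xy\,v_m\qquad&\text{if }t_0\ne1\ne t_m.
\end{array}
\end{equation}
These vectors satisfy the congruences and have determinant $t_0\cdots t_m$. The congruences with a given modulus are independent. So the vectors span the module of solutions at every prime of height one, and hence form a basis of it.

\begin{theorem}\label{T:main2}
For a datum $(\Delta,Z)$ of $\dB$ put
\begin{equation}\label{E:formula}
\varphi=xy\,C_+^{-1}\,\Phi\,\Xi\,C_-,\qquad
\psi=\frac{yg}{x}\,C_-^{-1}\,\Xi^{-1}\Phi^{-1}C_+ .
\end{equation}
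Then $(\varphi,\psi)$ is an indecomposable matrix factorization of $y^2g$ over $S$. Every indecomposable matrix factorization arises from exactly one datum. The cokernel of $\varphi$ is locally free on the punctured spectrum if and only if $\Delta$ has no label $\infty$.
\end{theorem}

\begin{proof}
Put $G_0=H_x^+$ and $G_1=x\Phi H_x^-$. On a block $A^+\oplus A^-$ with row label $0$ this is the pair $gA^+\oplus xA^-\subseteq A^+\oplus xA^-$, a sum of copies of $[g]$ and $[1]$. On the other blocks we get the remaining factorizations of Lemma \ref{L:double}. Thus $G\in\MF(g)$ and $L(G)=H/yH$, and $|G|$ has the row structure of $E(\Delta,Z)$.

Put $W_0=H_y^+/yH$ and $W_1=\Xi H_y^-/yH$. Block by block, these give the objects $L^\infty,L^\pm,L^i$ that realize the column structure of $E(\Delta,Z)$. Hence $(G,W_0,W_1)$ is a preimage of $E(\Delta,Z)$ under the functor of Theorem \ref{T:main1}.

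We have $\Phi\equiv1$ modulo $y$ and $\Xi\equiv1$ modulo $x$. So \eqref{E:square} gives
$$
F_0=H_x^+\cap H_y^+,\qquad
F_1=xy\,\Phi\,(H_x^-\cap\Xi H_y^-)=xy\,\Phi\,\Xi\,(H_x^-\cap H_y^-).
$$
The matrix of the inclusion $F_1\subseteq F_0$ is $\varphi$, and $\psi=f\varphi^{-1}$. Theorems \ref{T:clan} and \ref{T:main1} now give the classification.

The cokernel is free at $(y)$ if and only if $L^\infty$ does not occur. It is free at the primes dividing $g$ unless $n=\infty$ and $[x]$ is a summand of $G$.
\end{proof}

\begin{example}
Consider bands with two vertices and column labels $\pm i$, where $i>0$.
\begin{enumerate}
\item Let $g=x^2-y^n$ with $n$ odd. Let the vertex with column label $i$ have row label $j$, where $0<j<n$. Then $C_\pm=\mathsf{diag}(1,y)$ and
$$
\varphi=\begin{pmatrix}xy-x^iy^{n-j+1}J&-y^{n-j+2}\\x^{i+1}J-y^j&xy\end{pmatrix}.
$$
For $f=x^2y^2$ one deletes the terms containing $n$.
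\item Let $f=x^2y^2$, let both row labels be $0$, and let $Z=k$. Taking the vertex with label $-i$ first, we have $\Phi=1$, $\Xi=\left(\begin{smallmatrix}1&\lambda x^i\\0&1\end{smallmatrix}\right)$, $C_+=\left(\begin{smallmatrix}y&0\\y&x\end{smallmatrix}\right)$ and $C_-=\left(\begin{smallmatrix}y&0\\\rho y&\rho x\end{smallmatrix}\right)$. With $\mu=\lambda\rho$ we get
$$
\varphi=\begin{pmatrix}xy(1+\mu x^i)&\mu x^{i+2}\\y^2(\rho-1-\mu x^i)&xy(\rho-\mu x^i)\end{pmatrix}.
$$
\end{enumerate}
\end{example}

\section{Cohen--Macaulay modules over $\RT_{pq}$}

A reduced equation has no square factor to which Lemma \ref{L:square} could be applied. However, its initial form does have one when $\frac1p+\frac1q<\frac12$. So we first pass to the tangent cone.

\subsection{The classification}
Let $(h,e)$ be $(2,4)$ or $(3,3)$, let $\mathfrak n=(x,y)$, and let
$$
f=\sum_{i=0}^ec_i\,x^iy^{(h-1)(e-i)},\qquad c_i\in S,\quad c_e=1,\qquad\RT=S/(f).
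$$
Put $\tilde S=S[\theta]/(x-\theta y^{h-1})$ and $\tilde f=\sum c_i\theta^i$. We assume that the image of $\tilde f$ in $\tilde S/(y)=k[\theta]$ splits and has no root of multiplicity greater than two. Let $\Sigma$ be the set of its double roots.

For a root $P$, let $O_P$ be the completed local ring of $\tilde S$ at $P$. For $P\in\Sigma$ we assume that $\tilde f\in O_P$ is a double point of some type $n_P$ relative to $y$. This is automatic if $k$ is algebraically closed. We say that $\RT$ has type $\RT_{pq}$ according to the following table, which also defines a number $\delta$.
$$
\begin{array}{|c||c|c|c|c|c|}
\hline
h&2&2&3&2&3\\ \hline
\Sigma&\{P,P'\}&\{P\}&\{P\}&\emptyset&\emptyset\\ \hline
(p,q)&(n_P+4,\,n_{P'}+4)&(4,\,n_P+4)&(3,\,n_P+6)&(4,4)&(3,6)\\ \hline
\delta&1&2&1&&\\ \hline
\end{array}
$$
The equations of the Introduction have this form after a linear change of coordinates.

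For $\Sigma\ne\emptyset$, let $\dB_{pq}$ be the bunch with $\dE_P=\dE_{n_P}$ and $\dF_P=\ZZ$. If $|\Sigma|=2$, the label $d\in\dF_P$ is paired with $d\in\dF_{P'}$. If $|\Sigma|=1$, all column labels are special.

\begin{definition}\label{D:admissible}
A \emph{peak} of a word is an occurrence of a non--zero row label or of the column label $1$. A diagram is \emph{admissible} if
\begin{enumerate}
\item all column labels are at least $-\delta$, and if they all equal $-\delta$, then some row label is non--zero;
\item all column labels are at most $1$, and in its words any two peaks are separated by a negative column label.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:main3}
Let $\RT=S/(f)$ have type $\RT_{pq}$.
\begin{enumerate}
\item If $\Sigma\ne\emptyset$, the indecomposable objects of $\MF(f)$ correspond bijectively to the data $(\Delta,Z)$ of $\dB_{pq}$ with $\Delta$ admissible. If $\Delta$ has $m$ vertices, the factorization has size $m\dim Z/|\Sigma|$.
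\item If $\Sigma=\emptyset$ and $k$ is algebraically closed, they correspond bijectively to the indecomposable vector bundles on a weighted projective line of type $(2,2,2,2)$ whose weight \eqref{E:weight} lies in $[h,h+1)$.
\end{enumerate}
\end{theorem}

Generators of the modules are given in Remark \ref{R:generators}. For the proof we use the following notation.
\begin{itemize}
\item $R=k[X,Y]$ is graded by $\deg X=h-1$ and $\deg Y=1$. It is the associated graded ring of $S$ for the filtration by the corresponding monomial ideals $S_n$.
\item $\bar f\in R_{2h}$ is the initial form of $f$, and $\bar R=R/(\bar f)$. The canonical modules of $R$ and $\bar R$ are $R(-h)$ and $\bar R(h)$.
\item $B=\tilde S/(\tilde f)=\prod_PO_P/(\tilde f)$, the product over all roots. It is a Gorenstein overring of $\RT$ with $\mathfrak nB=yB$. For $N\in\CM(B)$ we put $\bar N=N/yN$.
\end{itemize}

\subsection{Weights of graded factorizations}
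Let $F\in\MF(\bar f)$ have size $r>0$, with $F_0=\bigoplus R(-a_i)$ and $F_1=\bigoplus R(-b_i)$. Its \emph{weight} is
\begin{equation}\label{E:weight}
w(F)=\frac1{2r}\sum_{i=1}^r(a_i+b_i).
\end{equation}
A saturated submodule $F'_0\subseteq F_0$ defines a \emph{subobject} $F'$ with $F'_1=F_1\cap F'_0$, and a \emph{quotient} $F''$ with $F''_i=(F_i/F'_i)^{**}$. The product of size and weight is additive in this situation.

For $\nu\in\ZZ$ we write $F\ge\nu$ if all non--zero subobjects have weight at least $\nu$. We write $F<\nu$ if all non--zero quotients have weight less than $\nu$. Each $F$ satisfies $m\le F<m'$ for some $m$ and $m'$. The twist $F(1)$ lowers all weights by one.

\begin{lemma}\label{L:weights}
The following statements hold.
\begin{enumerate}
\item If $F<\nu$ and $F'\ge\nu$, then $\Hom(F,F')=0$.
\item If $F\ge\nu$, then $a_i\ge\nu-h$ and $b_i\ge\nu$. If $F<\nu$, then $a_i<\nu$ and $b_i<\nu+h$.
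\item Every $F$ has a subobject $F'<\nu$ with quotient $F''\ge\nu$, and the maps $F_i\to F''_i$ are surjective.
\item Both conditions pass to extensions and direct summands. The condition $\ge\nu$ passes to subobjects, and $<\nu$ passes to quotients.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non--zero morphism embeds a quotient $I$ of $F$ into a subobject $I'$ of $F'$ of the same size. Taking determinants gives $w(I)\ge w(I')$.

(2) Basis vectors give non--zero morphisms to $F$ from $[\bar f](-a_i)$ and $[1](-b_i)$, which have weights $a_i+h$ and $b_i$. Coordinate forms give non--zero morphisms from $F$ to $[1](-a_i)$ and $[\bar f](2h-b_i)$, which have weights $a_i$ and $b_i-h$. Now apply (1).

(3) Among the subobjects minimizing $\mathsf{size}\cdot(w-\nu)$, zero included, take one of least size. Additivity gives $F'<\nu$ and $F''\ge\nu$. The cokernel of $F_i\to F''_i$ is the local cohomology module $H^1(F_i/F'_i)$, which embeds into $H^2(F'_i)$. By (2), $H^2(F'_0)$ lives in degrees less than $\nu-h$, whereas $F''_0$ lives in degrees at least $\nu-h$. For $i=1$ the same holds with $\nu$ in place of $\nu-h$. So both cokernels vanish.

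(4) By (1) and (3), each of the two classes is the $\Hom$--orthogonal of the other.
\end{proof}

We call $F$ \emph{balanced} if $h\le F<h+1$.

\subsection{Passage to the tangent cone}
A \emph{pair} $(N,\Gamma)$ consists of $N\in\CM(B)$ and a finitely generated graded $R$--submodule $\Gamma\subseteq\bar N[Y^{\pm1}]$ with $\Gamma[Y^{-1}]=\bar N[Y^{\pm1}]$. Here $X$ acts as $\theta Y^{h-1}$. A morphism of pairs is a map $\Gamma\to\Gamma'$ induced by a $B$--linear map $N\to N'$.

The module $\Gamma$ is Cohen--Macaulay over $\bar R$. The pair is \emph{balanced} if the minimal presentation $F$ of $\Gamma$ is balanced. Note that $H^1(\Gamma)=\Gamma[Y^{-1}]/\Gamma$ embeds into $H^2(F_1)$. So for a balanced pair, Lemma \ref{L:weights}(2) gives
\begin{equation}\label{E:bounds}
0\le a_i\le h\le b_j,\qquad H^1(\Gamma)_n=0\quad\text{for }n>h.
\end{equation}

A \emph{lattice} for $M\in\CM(\RT)$ is a finitely generated $B$--submodule $N\subset M[y^{-1}]$ with $N[y^{-1}]=M[y^{-1}]$. It defines the pair $(N,\gr_NM)$, where
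$$
\gr_NM=\bigoplus_{n\in\ZZ}(M\cap y^nN)/(M\cap y^{n+1}N).
$$

\begin{proposition}\label{P:cone}
Every $M\in\CM(\RT)$ has a unique lattice whose pair is balanced. This defines a representation equivalence from $\CM(\RT)$ to the category of balanced pairs.

Let $(N,\Gamma)$ be balanced, with minimal generators $v_i\in\Gamma_{a_i}$. Then arbitrary lifts $\tilde v_i\in y^{a_i}N$ minimally generate a $\RT$--module whose pair is $(N,\Gamma)$.
\end{proposition}

\begin{proof}
1.~\emph{Existence.} Take any lattice $N$. Let $F$ present $\Gamma=\gr_NM$, and let $m\le F<m'$ with $m'-m\ge2$. Lemma \ref{L:weights}(3) for $\nu=m+1$ gives an exact sequence $0\to\Gamma'\to\Gamma\to\Gamma''\to0$ of Cohen--Macaulay modules, presented by
$$
m\le F'<m+1\qquad\text{and}\qquad m+1\le F''<m'.
$$
Since $Y$ is regular on $\Gamma''$, we have $\Gamma'=\Gamma\cap(N'/yN)[Y^{\pm1}]$ for a lattice $N'$ with $yN\subseteq N'\subseteq N$. Intersecting $M$ with $y^nN'\supseteq y^{n+1}N\supseteq y^{n+1}N'$ gives an exact sequence
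$$
0\longrightarrow\Gamma''(1)\longrightarrow\gr_{N'}M\longrightarrow\Gamma'\longrightarrow0.
$$
By the horseshoe lemma, $\gr_{N'}M$ is presented by an extension of $F'$ by $F''(1)$. This extension is $\ge m$ and $<m'-1$. By induction we reach $m'=m+1$. Multiplying the lattice by a power of $y$, we obtain $m=h$.

\smallskip\noindent
2.~\emph{Functoriality.} Let $N$ and $N'$ be lattices for $M$ and $M'$ with balanced pairs, and let $0\ne\phi\colon M\to M'$. Take $n$ maximal with $\phi(N)\subseteq y^nN'$. The initial form of $\phi$ is a non--zero map $\Gamma\to\Gamma'(n)$, and it lifts to the presentations. Lemma \ref{L:weights}(1) forces $n\ge0$. This gives both uniqueness and functoriality. The functor reflects isomorphisms, because the filtrations are complete.

\smallskip\noindent
3.~\emph{Lifting.} Let $(N,\Gamma)$ and $(N',\Gamma')$ be balanced, let $n\ge1$, and let $\eta_i\in H^1(\Gamma')_{a_i+n}$ be arbitrary. We claim that there is $\phi\in\Hom_B(N,N')$ such that $Y^n\bar\phi(v_i)$ represents $\eta_i$ for all $i$.

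By \eqref{E:bounds}, the rule $v_i\mapsto\eta_i$ defines a map $\eta\colon\Gamma\to H^1(\Gamma')$ of degree $n$. Consider the free $\bar R$--modules $Q=F'_0/\bar fF'_0$ and $Q^+=\bar f^{-1}F'_1/F'_1$, with the maps $Q\twoheadrightarrow\Gamma'\hookrightarrow Q^+$. The module $Q^+/\Gamma'$ is presented by $F^+=(F'_0\subseteq\bar f^{-1}F'_1)$. Its quotients correspond to those of $F'$, with weights lowered by $h$. Hence $F^+<1$.

We first lift $\eta$ to $H^1(Q)$. Write $(-)^\vee=\Hom_{\bar R}(-,\bar R)$. By local duality, $\Hom(\Gamma,H^1(-))_n$ is the $k$--dual of $(\Gamma\otimes(-)^\vee)_{h-n}$. So we need that
$$
\Gamma\otimes\Gamma'^\vee\longrightarrow\Gamma\otimes Q^\vee=\Hom(Q,\Gamma)
$$
is injective in degree $h-n$. The map $(Q^+)^\vee\to\Gamma'^\vee$ is onto, since $Q^+/\Gamma'$ is Cohen--Macaulay. So an element of the kernel comes from a map $Q^+\to\Gamma(h-n)$ vanishing on $\Gamma'$. This map is zero, because $F^+<1$ and $F(h-n)\ge n\ge1$.

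Next, $\Ext^1_{\bar R}(\Gamma,Q)=0$, so $\eta$ lifts further to $Q[Y^{-1}]$. Hence $\eta$ is induced by $Y^n\bar\phi$, where $\bar\phi\colon\bar N\to\bar N'$ factors through a free $\bar B$--module. Both factors lift to $B$, the first one because $\Ext^1_B(N,B)=0$. This proves the claim.

\smallskip\noindent
4.~\emph{Fullness.} Let $\phi\colon N\to N'$ induce a morphism between the pairs of $M$ and $M'$. Choose lifts $\tilde v_i$ in $M$; they generate $M$. For $n=1$ we have
$$
\phi(\tilde v_i)\in M'+y^{a_i+n}N'\qquad\text{for all }i.
$$
If this holds for some $n\ge1$, the obstructions for $n+1$ lie in the spaces $H^1(\Gamma')_{a_i+n}$. By Step 3 we can remove them by adding an element of $y^n\Hom_B(N,N')$ to $\phi$. By \eqref{E:bounds} we have $y^{h+1}N'\subseteq M'$. So after finitely many steps $\phi(M)\subseteq M'$, and $\bar\phi$ is unchanged.

\smallskip\noindent
5.~\emph{Construction of the module.} Given a balanced pair and lifts $\tilde v_i$, put
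$$
M_n=\sum_iS_{n-a_i}\tilde v_i+y^{h+1}N\quad(0\le n\le h+1),\qquad M=M_0.
$$
For $n\le h$, the space $M_n/M_{n+1}$ is a quotient of $(F_0)_n$, and its image in $y^nN/y^{n+1}N$ is $\Gamma_n$. For $n<h$ we have $(F_0)_n=\Gamma_n$ by \eqref{E:bounds}, hence $M_n\cap y^{n+1}N=M_{n+1}$. Therefore $M\cap y^nN=M_n$ for $n\le h$. So $\gr_NM$ agrees with $\Gamma$ in degrees at most $h$, and in higher degrees by \eqref{E:bounds}. In particular, the $\tilde v_i$ generate $M$.

Suppose that a relation among them had a unit coefficient at $\tilde v_i$. Its initial form would be a non--zero element of $F_1$ of degree at most $a_i\le h$. This degree would then equal $a_i=h$, so the initial form would have a unit coefficient. This contradicts the minimality of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main3}(2)]
Here $B$ is a product of discrete valuation rings with uniformizer $y$. So a pair is just a graded Cohen--Macaulay $\bar R$--module. We match the trivial factorizations $[1]$ and $[1](-h)$. By Proposition \ref{P:cone}, it remains to describe the balanced indecomposables of $\MF(\bar f)$.

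An object of $\MF(\bar f)$ is a vector bundle on the weighted projective line with coordinate ring $R$, together with a subspace of the fibre at each root of $\bar f$. By \cite{Le}, this is a vector bundle on a weighted projective line of type $(2,2,2,2)$. For $h=3$ the fourth weighted point is $Y=0$. The weight $w$ is a decreasing affine function of the slope. Indecomposable bundles on such a line are semistable \cite{GL}, so they are balanced if and only if $h\le w<h+1$.
\end{proof}

These bundles are classified in \cite{LM}. Each rational slope carries a family of tubes indexed by $\mathbb P^1$, four of rank two and the others homogeneous.

\subsection{The matrix problem}
From now on $\Sigma\ne\emptyset$. Write $\bar f=\gamma^2f'$, where $\gamma=\prod_{P\in\Sigma}(X-PY^{h-1})$. In all three cases $\deg\gamma=2/\delta$.

For $V\in\MF(f')$, let $V(P)$ be the fibre of $V_0$ at $(X,Y)=(P,1)$. By Lemma \ref{L:square}, an object $F\in\MF(\bar f)$ is given by $V$ and two subspaces $U_0,U_1$ spanning each $V(P)$. It embeds into $V^\flat:=(\gamma V_1\subseteq V_0)$. Comparing determinants, we find for size $r$
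\begin{equation}\label{E:wformula}
w(F)=w(V^\flat)+\frac1{\delta\,r\,|\Sigma|}\sum_{P\in\Sigma}(\codim U_0+\codim U_1).
\end{equation}
This formula also holds if $F$ is defined by \eqref{E:square} from subspaces that do not span.

\begin{lemma}\label{L:columns}
Every object of $\MF(f')$ is a direct sum of objects of size one. Give an object $V$ of size one the label $d\in\ZZ$ defined by
$$
w(V^\flat)=h-\frac{d+1}\delta .
$$
Then $V\mapsto(V(P))_{P\in\Sigma}$ is a full and essentially surjective functor to the column structures of $\dB_{pq}$.
\end{lemma}

\begin{proof}
The form $f'$ is a product of at most two distinct factors $X-\lambda Y^{h-1}$, with two factors only for $h=2$. The graded Cohen--Macaulay modules over a line or a node are sums of cyclic modules. So the indecomposables are the objects $[\pi](i)$ with $\pi\mid f'$. There is one for each label if $|\Sigma|=2$. If $|\Sigma|=1$ there are two, which we distinguish by signs.

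A non--zero morphism between such objects is an isomorphism or raises the label. Suppose that $[\pi'](i')$ has a larger label than $[\pi](i)$. If $|\Sigma|=2$, the morphisms are the forms of degree $i'-i>0$, and these take arbitrary values at $P$ and $P'$.

If $|\Sigma|=1$, put $\pi_0=\gcd(\pi,\pi')$ and $m=i'-i-\deg(\pi'/\pi_0)$. The difference of the weights is $m+\frac12\deg(\pi\pi'/\pi_0^2)\le m+1$, and it is positive. So $m\ge0$, and $Y^m\pi'/\pi_0$ is a morphism which does not vanish at $P$.
\end{proof}

For $F\in\MF(\bar f)$ and $P\in\Sigma$, let $F_{(P)}$ be the completion of $F[Y^{-1}]_0$ at $P$. A \emph{triple} $(F,G,\sigma)$ consists of $F$, factorizations $G_P$ of $\tilde f$ over $O_P$, and isomorphisms $\sigma_P\colon F_{(P)}\to G_P/yG_P$ for $P\in\Sigma$. A morphism of triples is a morphism $F\to F'$ which lifts to a morphism $G_P\to G'_P$ for each $P\in\Sigma$.

\begin{proposition}\label{P:triples}
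There are representation equivalences
\begin{enumerate}
\item from the triples in which $F$ has no trivial summand to the pairs, with $\Gamma=F_0/F_1$;
\item from all triples to $\Rep(\dB_{pq})$, with $E_P=V(P)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) At $P\in\Sigma$ let $N_P$ be the cokernel of $G_P$. At a simple root, $N_P$ is determined by $\bar N_P$ and all maps lift.

Given a pair, let $F$ be the minimal presentation of $\Gamma$. Then $F_{(P)}$ presents $\bar N_P$, and it lifts to a presentation $G_P$ of $N_P$. So the functor is essentially surjective.

A morphism of pairs lifts to morphisms $\alpha\colon F\to F'$ and $\beta_P\colon G_P\to G'_P$. The difference of $\alpha_{(P)}$ and $\bar\beta_P$ has image in $\bar G'_{P,1}$, so it lifts as well. Thus the functor is full. It reflects isomorphisms by minimality and Nakayama's lemma.

(2) The spaces $V(P)=|G_P|$ carry a row structure by Lemma \ref{L:double} and a column structure by Lemma \ref{L:columns}. A map respecting both lifts to a morphism $V\to V'$. It preserves $U_0$ and $U_1$, which are determined by the row structure. So it is a morphism $F\to F'$, and it lifts to the $G_P$ by Lemma \ref{L:double}. Hence the functor is full.

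Given $E$, realize its two structures by $V$ and by the $G_P$. The subspaces $U_0,U_1$ then define $F$. Any lift of $V(P)\cong|G_P|$ to an isomorphism $(V_0)_{(P)}\cong L(G_P)$ serves as $\sigma_P$. Finally, the functor preserves determinants of endomorphisms, so it reflects isomorphisms.
\end{proof}

\subsection{Admissible diagrams}
Let $F$ be the graded factorization in the triple of a datum $(\Delta,Z)$. A \emph{link} of $\Delta$ is a column edge with its two vertices, or a free column end with its vertex. Then $V=\bigoplus_\ell V_\ell$, where $\ell$ runs over the links, and all summands of $V_\ell$ have the label $d_\ell$ of the link. A \emph{zero edge} is a row edge with label $0$.

For a zero edge $v\to v'$, the vectors of $U_0$ satisfy $z_{v'}=\tau z_v$, and those of $U_1$ satisfy $z_{v'}=\rho\tau z_v$. The only other conditions come from the free row ends with label $0$.

\begin{proposition}\label{P:admissible}
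We have $F<h+1$ if and only if $\Delta$ satisfies condition $(1)$ of Definition \ref{D:admissible}. We have $F\ge h$ if and only if it satisfies condition $(2)$.
\end{proposition}

\begin{proof}
1.~Suppose that (1) fails. If $d_\ell<-\delta$, then $F$ maps non--trivially to $V_\ell^\flat\ge h+1$. If all column labels are $-\delta$ and all row labels are $0$, then $w(F)=h+1$ by \eqref{E:wformula}. In both cases $F<h+1$ fails.

\smallskip\noindent
2.~Suppose that (1) holds, and let $F''$ be a non--zero quotient of weight at least $h+1$. It gives a generically surjective morphism $\pi\colon V\to V''$, so all labels of $V''$ are at least $-\delta$. By \eqref{E:wformula}, they all equal $-\delta$, and $U''_0\cap U''_1=0$ at each $P$.

The map $\pi$ vanishes on $V_\ell$ if $d_\ell>-\delta$. It vanishes on $Z_v$ if $v$ has a non--zero row label, since then $Z_v\subseteq U_0\cap U_1$. By (1), it therefore vanishes on some $Z_v$.

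Vanishing passes from $v$ to every neighbour $v'$. Along a zero edge, $\pi(Z_{v'})$ lies in $U''_0\cap U''_1$. Along a special column edge with label $-\delta$, it lies in $\gr^+\cap\gr^-$. Along an ordinary column edge, $\pi$ commutes with the isomorphisms. For the remaining edges, $\pi$ vanishes at both vertices already.

So $\pi$ vanishes on all fibres $V(P)$. Its components are scalars, hence $\pi=0$. This is a contradiction.

\smallskip\noindent
3.~Suppose that (2) fails. If $d_\ell\ge2$, then $F$ contains $(\gamma V_\ell)^\flat<h$, because $\gamma V_\ell$ has label $d_\ell-2\ge0$.

Otherwise, a word has two peaks with only zeros between them. Let $I$ be the set of links met in this segment, including the peaks if they are links. Let $F'$ be the subobject of $F$ cut out by $\bigoplus_{\ell\in I}V_\ell$. By \eqref{E:wformula}, the number $\delta\,(w(F')-h)$ is the average of $c_v-1-d_v$ over the vertices of these links. Here $d_v$ is the column label, and
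$$
c_v=\begin{cases}0&\text{if the row label of $v$ is non--zero},\\
2&\text{if a zero edge leads from $v$ out of $I$},\\
1&\text{otherwise.}\end{cases}
$$
We have $d_v\in\{0,1\}$, and $c_v=2$ occurs only if $d_v=1$. So no term is positive. The term of the vertex on the inner side of either peak is negative. Hence $w(F')<h$.

\smallskip\noindent
4.~Suppose that (2) holds and that no column label is negative. The words are periodic, so there are no peaks, and all labels are $0$. A non--zero subobject $F'$ is defined by a saturated $V'\subseteq V$ and the subspaces $U_i\cap V'(P)$. These have zero intersection. So \eqref{E:wformula} gives $w(F')\ge w(V'^\flat)+1/\delta\ge h$.

\smallskip\noindent
5.~Suppose that (2) holds and that some column label is negative. Let $\pi\colon F'\to F$ be a morphism with $F'<h$. We show that all its components $\pi_\ell\colon F'\to V_\ell^\flat$ vanish. This is clear for $d_\ell<0$, since then $V_\ell^\flat\ge h$.

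Let a vertex $v$ of $\ell$ be joined by a zero edge to a link $\ell'$ with $\pi_{\ell'}=0$. Then $\pi_\ell$ factors through $(V'_\ell)^\flat$, where $V'_\ell\subset V_\ell$ is defined by $z_v=0$. A summand of $V'_\ell$ with label $d_\ell$ would be a summand of $V_\ell$. But the fibre of such a summand has a non--zero $v$--component. So the labels of $V'_\ell$ are at most $d_\ell-1$. If $d_\ell=0$, it follows that $\pi_\ell=0$.

By (2), every link with label $0$ is connected to a negative link through zero edges and links with label $0$. Hence $\pi_\ell=0$ whenever $d_\ell\le0$.

Finally let $d_\ell=1$. By (2), each vertex of $\ell$ is joined by a zero edge to a link with label at most $0$. So $\pi_\ell$ factors through $(\gamma V_\ell)^\flat\ge h$, and it vanishes too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main3}(1)]
By Theorem \ref{T:clan} and Propositions \ref{P:triples}(2) and \ref{P:admissible}, the admissible data correspond bijectively to the triples with local endomorphism ring and balanced $F$.

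The projection onto a trivial summand of $F$ maps $F_0$ into $F_1$, so it is an endomorphism of the triple. Hence either $F$ has no trivial summand, or $F=[1](-h)$. The second case is a single triple, which we match with the trivial factorization of $f$. The other triples correspond to the indecomposable objects of $\CM(\RT)$ by Propositions \ref{P:triples}(1) and \ref{P:cone}. The minimal number of generators of the module is the size of $F$, which is $\dim E_P$.
\end{proof}

\begin{remark}\label{R:generators}
The proof gives the module of an admissible datum as follows. The column labels determine $V$, and the row labels determine the $G_P$ by Lemma \ref{L:double}. Take a homogeneous basis of
$$
F_0=\{z\in V_0\mid z(P)\in U_0\text{ for all }P\in\Sigma\}.
$$
Its elements have degrees between $0$ and $h$, so it is found by linear algebra over $k$. Any lifts to $N$ of their classes, as in Proposition \ref{P:cone}, are minimal generators of the module.
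\end{remark}

\subsection{The number of families}

\begin{corollary}\label{C:count}
Let $k$ be algebraically closed, and let $p,q$ be finite with $\frac1p+\frac1q<\frac12$. Define $\varepsilon>1$ by $\varepsilon+\varepsilon^{-1}=(p-2)(q-2)-2$. Then the one--parameter families of size $2r$ in Theorem \ref{T:main3} correspond to the orbits of a dihedral group of order $2r$ on a set of $\varepsilon^r+\varepsilon^{-r}-2$ words. Their number is
$$
\frac{\varepsilon^r}{2r}+O(\varepsilon^{r/2}).
$$
There are only finitely many indecomposable factorizations of each odd size.
\end{corollary}

\begin{proof}
There are no terminal labels. So a primitive diagram is a band, or a string with two special ends. Such diagrams correspond to periodic words up to shift and reversal. Suppose that the period is $2|\Sigma|\,l$. Then the size is $2l\dim Z$ for a band and $l\dim Z$ for a string. In both cases the diagram gives one family of size $2r$ if $l$ divides $r$, and no other families.

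It remains to count the admissible words of period dividing $2|\Sigma|\,r$ which start in a fixed $\dF_P$. While reading a word, keep track of two states: since the last peak, a negative column label has occurred, or it has not. The transition matrices of a column label and of a row label at $P$ are
$$
A=\begin{pmatrix}\delta+1&1\\\delta&1\end{pmatrix},\qquad
A_P=\begin{pmatrix}1&n_P-1\\0&1\end{pmatrix}.
$$
The product $\prod_{P\in\Sigma}AA_P$ has determinant one. Its trace is $(n_P+2)(n_{P'}+2)-2$ if $|\Sigma|=2$, and $\delta n_P+2$ if $|\Sigma|=1$. In all three cases this equals $(p-2)(q-2)-2$.

So there are $\varepsilon^r+\varepsilon^{-r}$ closed walks. The zero word is counted twice, the word excluded by condition (1) once, and each other admissible word once. This leaves $\varepsilon^r+\varepsilon^{-r}-2$ words. A word fixed by a non--trivial shift or by a reversal is determined by a segment of about half the length. So there are $O(\varepsilon^{r/2})$ such words for each group element, and Burnside's lemma gives the estimate.
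\end{proof}

For example, $\varepsilon=(3+\sqrt5)/2$ for $\RT_{37}$ and $\varepsilon=2+\sqrt3$ for $\RT_{45}$.

\begin{remark}
For finite $p$ and $q$ we obtain generators of the modules, but no closed formula like \eqref{E:formula} for their relations. The indecomposable modules over an overring $A$ of $\RT_{pq}$ are the members $M$ of our list with $AM\subseteq M$. By \cite{DG,DG2}, this covers every reduced tame curve singularity over an algebraically closed field. We have not translated the condition $AM\subseteq M$ into a condition on words.
\end{remark}

\end{document}
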